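# The flat dimension of mod p universal modules of p-adic reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every connected reductive group over a nonarchimedean local field of residue characteristic $p$, we compute the flat and projective dimensions of the mod $p$ Iwahori and pro-$p$ Iwahori universal modules over their Hecke algebras. The Iwahori module is flat if and only if every simple factor has relative rank at most one. This extends the negative part of a theorem of Ollivier and Sécherre on $\mathrm{GL}_3$, and shows that its positive part is false. We also show that for $\mathrm{GL}_n(\mathbb Q_p)$, $n\ge3$, and for most other split groups over $\mathbb Q_p$, some simple Hecke module has zero tensor product with the universal module. This disproves the hypothesis (sur) of Ollivier and Schneider for these groups.

## 1. Introduction

Let $F$ be a nonarchimedean local field with residue field $\mathbb F_q$ of characteristic $p$, and let $k$ be a field of characteristic $p$. Let $\mathbf G$ be a connected reductive $F$-group and $G=\mathbf G(F)$. Let $I$ be an Iwahori subgroup and $I^+$ its pro-$p$ radical.

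For a group $\Gamma$ and a subgroup $U$ whose double cosets are finite unions of cosets, put
$$X(\Gamma,U)=k[\Gamma/U],\qquad H(\Gamma,U)=X(\Gamma,U)^U=\mathrm{End}_\Gamma(X(\Gamma,U))^{\rm op}.$$
The *universal module* $X$ is a right module over the Hecke algebra $H$. The basis element $T_\gamma=1_{U\gamma U}$ acts by $[gU]T_\gamma=\sum_{xU\subset U\gamma U}[gxU]$. We write $\mathrm{fd}(\Gamma,U)$ and $\mathrm{pd}(\Gamma,U)$ for the flat and projective dimensions of $X$ over $H$.

### Previous results

* Ollivier [O] proved that the pro-$p$ universal module of $\mathrm{GL}_2(F)/\varpi^{\mathbb Z}$ is flat if and only if $q=p$. Ollivier and Sécherre [OS1] extended this to $\mathrm{GL}_2(F)$ and showed that its Iwahori module is always projective. Kozioł [K1] showed that flatness for $\mathrm{GL}_n$ and for $\mathrm{SL}_n$ are equivalent.
* The main theorem of [OS1] concerns $\mathrm{GL}_3(F)$ with $q=p$. It asserts that the Iwahori module is projective, and that the pro-$p$ module is flat if and only if $p=2$.
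* The same paper treats the finite groups $\mathrm{GL}_n(\mathbb F_q)$; see also [OS2]. For $n\ge4$, [OS1] leaves open the case $q=p$ at Borel level and the case $q=2$ at unipotent level.
* For split $\mathbf G$, Ollivier and Schneider [OSc2] introduced the hypothesis **(sur)**: $H(G,I^+)$ is a direct summand of the right module $X(G,I^+)$. They proved it in semisimple rank one. Jones [J] reduced it to an exactness statement on local regions of the building, and gave evidence for that statement for $\mathrm{SL}_3$ over totally ramified extensions of $\mathbb Q_p$.
* Kozioł [K2] proved that $I^+$-invariants do not give an equivalence between representations generated by their $I^+$-invariants and Hecke modules, when $\mathbf G$ is split and not a torus, $p>7$ and $F\ne\mathbb Q_p$.

### New results

Write the reduced building of $G$ as a product $\prod_i\Delta_i$ of irreducible buildings. There is one factor for each isotropic $F$-simple factor of $\mathbf G^{\rm ad}$, and its dimension is the $F$-rank of that factor.

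Call $\Delta_i$ *exceptional* if it has type $\tilde A_2$ and every panel lies in exactly $p+1$ chambers. The building of $\mathrm{GL}_3(F)$ with $q=p$ is an example. Let $a$ be the number of exceptional factors.

For a simple affine reflection $s$, let $L_s$ be the subgroup generated by the elements of $p$-power order in the reductive quotient of the parahoric subgroup $I\cup IsI$. It is a central quotient of some $\mathrm{SL}_2(r)$ or $\mathrm{SU}_3(r)$, with $r$ a power of $p$. Consider two conditions.

* **(D)** Every $\Delta_i$ is a tree or is exceptional.
* **(D⁺)** Condition (D) holds, $p=2$ if $a>0$, and every $L_s$ is $\mathrm{SL}_2(p)$, $\mathrm{PSL}_2(p)$ or $\mathrm{PSU}_3(2)$.

**Theorem A.** *For every connected reductive $\mathbf G$,*
$$\mathrm{fd}(G,I)=\mathrm{pd}(G,I)=\begin{cases}a&\text{if (D) holds,}\\ \infty&\text{otherwise,}\end{cases}$$
$$\mathrm{fd}(G,I^+)=\mathrm{pd}(G,I^+)=\begin{cases}a&\text{if (D}^+\text{) holds,}\\ \infty&\text{otherwise.}\end{cases}$$
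*In particular, neither module is flat if $\mathbf G^{\rm ad}$ has an $F$-simple factor of $F$-rank at least $2$.*

For $\mathrm{GL}_n(F)$ the dimensions are as follows.

| | level $I$ | level $I^+$ |
|---|---|---|
| $n=2$ | $0$ | $0$ if $q=p$, otherwise $\infty$ |
| $n=3$ | $1$ if $q=p$, otherwise $\infty$ | $1$ if $q=2$, otherwise $\infty$ |
| $n\ge4$ | $\infty$ | $\infty$ |

The answer at level $I^+$ can change under isogeny. For unramified unitary groups with $q=2$, it is $0$ for $\mathrm{PU}_3$ and $\infty$ for $\mathrm{SU}_3$.

The two entries equal to $1$ **contradict the flatness assertions of the main theorem of [OS1]**. Remark 4.1 locates the error in that proof. These entries rest on the next theorem.

The Iwahori–Hecke algebra of type $\tilde A_2$ has generators $T_0,T_1,T_2$, subject to the braid relations and $T_j^2=-T_j$. Let $\chi$ be its supersingular character
$$\chi(T_0)=-1,\qquad \chi(T_1)=\chi(T_2)=0.$$

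**Theorem B.** *Let $X$ be the $k$-space on the chambers of an exceptional factor, and $H$ its Iwahori–Hecke algebra. For example, take $X=X(\mathrm{SL}_3(F),I)$ with $q=p$. Then $\mathrm{Tor}_1^H(X,\chi)\neq0$.*

**Theorem C.** *Let $\mathbf G$ be split over $\mathbb Q_p$. Assume its root system has an irreducible component that is not of type $C_n$ for any $n\ge1$, where $C_1=A_1$ and $C_2=B_2$. Let $U\in\{I,I^+\}$. Then there is a simple left $H(G,U)$-module $M$ with*
$$X(G,U)\otimes_{H(G,U)}M=0.$$
*Consequently (sur) is false for $G$, and $M$ does not embed in $\pi^U$ for any smooth $k$-representation $\pi$ of $G$.*

Theorem C applies to $\mathrm{GL}_n(\mathbb Q_p)$ and $\mathrm{SL}_n(\mathbb Q_p)$ for all $n\ge3$ and all $p$. For these groups, over the field excluded in [K2], the functor of $I^+$-invariants is not even essentially surjective. We do not decide (sur) in type $C_n$, $n\geq 2$, or over other fields.

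## 2. Reduction to parahoric subgroups

Write $\mathrm{hd}$ for either $\mathrm{fd}$ or $\mathrm{pd}$.

**Lemma 2.1.** *Let $X,H$ be attached to $(\Gamma,U)$. For $U\subset\Gamma_0\subset\Gamma$, let $X_0,H_0$ be attached to $(\Gamma_0,U)$.*

*(a) As an $H_0$-module, $X$ is a direct sum of copies of $X_0$. If $H$ is a free right $H_0$-module, then $\mathrm{hd}(\Gamma_0,U)\le \mathrm{hd}(\Gamma,U)$.*

*(b) If $\Gamma=\Gamma_0N_\Gamma(U)$, then $\mathrm{hd}(\Gamma_0,U)=\mathrm{hd}(\Gamma,U)$.*

*(c) If $U'\subset U$ has finite index prime to $p$ and $U'gU=UgU$ for all $g$, then $\mathrm{hd}(\Gamma,U)\le\mathrm{hd}(\Gamma,U')$.*

*(d) Let $\varphi:\Gamma'\to\Gamma$ be a homomorphism and $U'=\varphi^{-1}(U)$. Suppose $U\varphi(g)U=\varphi(U'g)U$ for all $g\in\Gamma'$. Then $\varphi(\Gamma')U$ is a group, and the pairs $(\Gamma',U')$ and $(\varphi(\Gamma')U,U)$ have the same $X$ and $H$.*

*Proof.* (a) Decompose $\Gamma$ into cosets $g\Gamma_0$. Freeness ensures that restriction to $H_0$ preserves flat and projective modules.

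(b) Write $\Gamma=\bigsqcup\Gamma_0\omega$ with each $\omega$ normalising $U$. Then
$$H=\bigoplus H_0T_\omega=\bigoplus T_{\omega^{-1}}H_0,\qquad X=\bigoplus X_0T_\omega=X_0\otimes_{H_0}H.$$
Inducing a resolution gives one inequality, and (a) gives the other.

(c) Let $X',H'$ be attached to $(\Gamma,U')$, and let $e=[U:U']^{-1}1_U$, an idempotent of $H'$. Then $X=X'e$ and $H=eH'e$. The hypothesis says that $H'e=eH'e$. So the exact functor $N\mapsto Ne=N\otimes_{H'}H'e$ preserves flat and projective modules.

(d) The bijection $\Gamma'/U'\to\varphi(\Gamma')U/U$ matches $U'$-orbits with $U$-orbits, and hence matches the Hecke operators. ∎

We use the following standard facts; see [V], [KP]. Let $U\in\{I,I^+\}$. Let $W=W_{\rm aff}\rtimes\Omega$ be the Iwahori–Weyl group, with length function $\ell$. Let $S=\bigsqcup S_i$ be the set of simple affine reflections, where $S_i$ corresponds to $\Delta_i$.

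**(F1)** Let $N$ be the normaliser of a maximal split torus adapted to $I$. The double cosets of $U$ are indexed by $N/(N\cap U)$, and $T_nT_{n'}=T_{nn'}$ when lengths add. Elements of length zero normalise $U$. The maps $UgU/U\to IgI/I$ are bijective. The index $[I:I^+]$ is prime to $p$, and $[I:I^+]^{-1}1_I$ is a central idempotent of $H(G,I^+)$.

For $J\subset S$, put $P_J=IW_JI$, $X_J=X(P_J,U)$ and $H_J=H(P_J,U)$. Fix lifts $\dot w\in N$ of the elements $w\in W$. By (F1), $H(G,U)$ is a free left $H_J$-module on the $T_{\dot w}$ with $w$ minimal in $W_Jw$. It is likewise free on the right. The same holds for $H_{J'}$ over $H_J$ when $J\subset J'$.

**(F2)** If $W_J$ is finite, then $P_J$ is parahoric and $H_J$ is a finite-dimensional self-injective algebra [CE, Prop. 6.11]. Thus $X_J$ is either projective or of infinite flat dimension.

**(F3)** The simplices of $\Delta_i$ are the cosets $gP_J\subset P_{S_i}$ with $J\subsetneq S_i$. For a chamber $c=gI$, put $\delta(c)=w$ if $g\in I\dot wI$, and put $\ell(c)=\ell(w)$. If $\ell(ws)>\ell(w)$, all other chambers on the $s$-panel of $c$ have $\delta=ws$.

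Since $W_{S_i}$ is infinite, such an $s\in S_i$ always exists. Choose one for each $c$, and call the corresponding panel $\pi(c)$. Then $c$ is the unique shortest chamber on $\pi(c)$.

**(F4)** Let $\tilde G_i$ be the group of $F$-points of the simply connected cover of the $i$-th isotropic factor, and let $\varphi:\tilde G=\prod\tilde G_i\to G$ be the natural map. Then $\varphi(\tilde G_i)I=P_{S_i}$, and $\varphi^{-1}(I)=\prod \tilde I_i$ is an Iwahori subgroup. The pro-$p$ radical $\tilde I_i^+$ is transitive on the chambers of $\Delta_i$ with a given value of $\delta$.

### A resolution

Fix $i$ and put $d=\dim\Delta_i=|S_i|-1$. For $-1\le j\le d$, set
$$C_j=\bigoplus_{J\subset S_i,\ |J|=d-j}X_{S_i}\otimes_{H_J}H_{S_i}.$$
The differential $\partial$ is the alternating sum of the projections attached to the inclusions $J\subset J\cup\{s\}$. We have $C_{-1}=X_{S_i}$. For $j\ge0$,
$$C_j=\bigoplus_{\sigma=gP_J,\ \dim\sigma=j}X_\sigma\otimes_{H_J}H_{S_i},\qquad X_\sigma=k[gP_J/U]\cong X_J. \tag{2.1}$$
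So $C_\bullet$ is an augmented chain complex of $\Delta_i$ with coefficients. It is a form of the resolution of Schneider–Stuhler [SS] and Ollivier–Schneider [OSc1]. We include the short proof of exactness.

**Lemma 2.2.** *The complex $C_\bullet$ is exact.*

*Proof.* We have $X_{S_i}\otimes_{H_J}H_{S_i}=\bigoplus_w X_{S_i}\otimes T_{\dot w}$, summed over those $w\in W_{S_i}$ for which
$$J\subset A(w):=\{s\in S_i:\ell(sw)>\ell(w)\}.$$
Filter by $\ell(w)$. The projection attached to $J\subset J\cup\{s\}$ is the identity on the $w$-summand if $s\in A(w)$, and lowers the filtration otherwise.

The graded complex is therefore a sum over $w$ of $X_{S_i}$ tensored with the complex of all subsets of $A(w)$. Each of these is exact because $A(w)\ne\emptyset$. The filtration is exhaustive and bounded below, so $C_\bullet$ is exact. ∎

**Proposition 2.3.** *We have $\mathrm{fd}(G,U)<\infty$ if and only if $X_J$ is projective for all $i$ and all $J\subsetneq S_i$. In that case*
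$$\mathrm{pd}(G,U)\le\sum_i(\dim\Delta_i-1).$$

*Proof.* Necessity follows from Lemma 2.1(a) and (F2). Assume now that these $X_J$ are projective.

*One factor.* By (2.1) and Lemma 2.2, $C_\bullet$ is a projective resolution of $X_{S_i}$ of length $d$. We show that $\partial:C_d\to C_{d-1}$ is split injective.

The component of $\partial$ from a chamber $c$ to the panel $\pi(c)$ is, up to sign, induced from a translate of the inclusion $H_{\{s\}}\subset X_{\{s\}}$. This inclusion splits by self-injectivity, so the component has a retraction.

The panels $\pi(c)$ are distinct. Define $\rho:C_{d-1}\to C_d$ by these retractions on the panels $\pi(c)$, and by zero on all other panels. By (F3), $\rho\partial-1$ maps the summand of a chamber into summands of shorter chambers. It is therefore locally nilpotent, and $\rho\partial$ is invertible. Hence $C_{d-1}/\partial C_d$ is projective, and $\mathrm{pd}(P_{S_i},U)\le d-1$.

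*Products.* Put $\tilde U=\varphi^{-1}(U)$, $\tilde U_i=\tilde U\cap\tilde G_i$ and $\tilde I^+=\prod\tilde I_i^+$. Then
$$\tilde I^+\subset\prod\tilde U_i\subset\tilde U\subset\prod\tilde I_i .$$
By (F1) and (F4), $\tilde I^+$ is transitive on $U\varphi(g)U/U$ for all $g\in\tilde G$. The same holds for $\tilde I_i^+$ when $g\in\tilde G_i$. Parts (d) and (b) of Lemma 2.1 now give
$$\mathrm{pd}(\tilde G,\tilde U)=\mathrm{pd}(G,U),\qquad \mathrm{pd}(\tilde G_i,\tilde U_i)=\mathrm{pd}(P_{S_i},U).$$

Transitivity also gives $\tilde I^+g\tilde U=\tilde Ug\tilde U$. By Lemma 2.1(c), $\mathrm{pd}(\tilde G,\tilde U)\le\mathrm{pd}(\tilde G,\prod\tilde U_i)$. The module and algebra of the last pair are the tensor products over $k$ of those of the pairs $(\tilde G_i,\tilde U_i)$. Tensoring projective resolutions gives the bound. ∎

## 3. The finite groups

Let $W_J$ be finite and irreducible. Let $L$ be the subgroup generated by the elements of $p$-power order in the reductive quotient of $P_J$. It is a central quotient of a simply connected finite group of Lie type. Let $B^+\subset L$ be the image of $I^+$, and let $B=TB^+$ be the corresponding Borel subgroup of $L$. By Lemma 2.1(b) and (d),
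$$\mathrm{hd}(P_J,I)=\mathrm{hd}(L,B),\qquad \mathrm{hd}(P_J,I^+)=\mathrm{hd}(L,B^+).$$
If $J$ has type $A_n$ with $n\geq2$, then $L$ is a central quotient of some $\mathrm{SL}_{n+1}(r)$. We then say that $J$ has type $A_n(r)$.

**Proposition 3.1.**

1. *$X(L,B)$ is projective if $|J|=1$ or $J$ has type $A_2(p)$. It is not projective in type $A_2(r)$ with $r\ne p$, nor in the Coxeter types $A_3$, $B_2$, $G_2$.*
2. *If $|J|=1$, then $X(L,B^+)$ is projective if and only if $L$ is $\mathrm{SL}_2(p)$, $\mathrm{PSL}_2(p)$ or $\mathrm{PSU}_3(2)$.*
3. *In type $A_2(p)$, $X(L,B^+)$ is projective if and only if $p=2$.*

The cases of $\mathrm{GL}_2$ and $\mathrm{GL}_3$ are due to [OS1], as is the idea of comparing composition series of Hecke modules and of representations. Projectivity is unaffected by extending $k$, so we take $k$ algebraically closed in this section.

### 3.1 Tools

We use the following classical results [CL], [CE, Ch. 6], [St].

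* Every simple $H(L,B^+)$-module is a character. The map $V\mapsto V^{B^+}$ is a bijection from irreducible $kL$-modules to these characters. Write $\psi\mapsto V_\psi$ for its inverse.
* The irreducible modules of $\mathrm{SL}_n(r)$ and $\mathrm{SU}_n(r)$ are the restrictions of the simple algebraic modules $V(\lambda)$ with $0\le\lambda_j\le r-1$, in fundamental weight coordinates. The torus acts on $V(\lambda)^{B^+}$ through $\lambda$. Weyl's formula bounds $\dim V(\lambda)$ from above, and Steinberg's tensor product theorem holds.
* The characters of $H(L,B)$ are the $\chi_D$ for $D\subset J$, where $\chi_D(T_s)$ is $-1$ for $s\in D$ and $0$ otherwise. In type $A_n(r)$ we have $V_{\chi_D}=V((r-1)\sum_{j\in D}\omega_j)$.

**Lemma 3.2.** *Suppose $X=X(L,B)$ or $X(L,B^+)$ is flat over its Hecke algebra $H$. If a left $H$-module $M$ has composition factors $\psi_1,\dots,\psi_m$, then $\dim X\otimes_HM=\sum_j\dim V_{\psi_j}$.*

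*Proof.* The dual of $V_\psi$ has a nonzero $B^+$-fixed vector, so $V_\psi$ embeds in $X(L,B^+)$. Its fixed line is then a left ideal $\mathfrak a\cong\psi$ of $H(L,B^+)$. If $\psi$ is a character of the direct factor $H(L,B)$, then $\mathfrak a$ lies in that factor. Flatness gives $X\otimes_H\mathfrak a\cong X\mathfrak a=V_\psi$. The formula follows by exactness. ∎

The next lemma is the classical computation of the $p$-rank of a plane of prime order; see [AK].

**Lemma 3.3.** *Let $V=\mathbb F_p^3$. The map $\langle v\rangle\mapsto v^{p-1}$ induces an isomorphism*
$$\mathbb F_p[\mathbb P(V)]/(\text{sums over lines})\ \cong\ \mathrm{Sym}^{p-1}V.$$

*Proof.* A polynomial of degree less than $2(p-1)$ sums to zero over $\mathbb F_p^2$, so the map is well defined. It is onto because a nonzero form of degree $p-1$ cannot vanish on all of $V$.

The incidence matrix $Z$ of the plane satisfies $ZZ^t=p\cdot\mathrm{Id}+(\text{all-ones matrix})$. Hence $\det Z=\pm(p+1)p^{p(p+1)/2}$. Its corank modulo $p$ is therefore at most $p(p+1)/2=\dim \mathrm{Sym}^{p-1}V$. ∎

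### 3.2 Proof of Proposition 3.1(1)

Write $X,H$ for the objects attached to $(L,B)$. If $|J|=1$, then $H\cong k\times k$ is semisimple.

**Type $A_2(r)$, with $r=p^f$.** The module $H(1+T_1)$ has composition factors $\chi_\emptyset,\chi_{\{2\}},\chi_{\{1\}}$, and $\dim X(1+T_1)=r^2+r+1$. If $X$ is flat, Lemma 3.2 gives
$$r^2+r=2\big(p(p+1)/2\big)^f,\quad\text{that is,}\quad \frac{p^f+1}2=\Big(\frac{p+1}2\Big)^f.$$
Strict convexity forces $f=1$.

Conversely, let $r=p$. The multiplicity of $\chi_D$ in the head of $X$ is $\dim X\otimes_H\chi_D$. This equals:

* $1$ for $D=\emptyset$;
* $p(p+1)/2$ for $|D|=1$, by Lemma 3.3;
* $p^3$ for $D=J$, the first Betti number of the incidence graph.

The projective cover of $\chi_D$ has dimension equal to the number of elements of $W_J$ with left descent set $D$. These numbers are $1,2,2,1$. So the projective cover of $X$ has dimension $1+2p(p+1)+p^3=\dim X$, and $X$ is projective.

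**Type $A_3(r)$.** Consider the idempotent $e=-T_1T_2T_1$. The representation $Xe$ is parabolically induced from the Steinberg representation of a Levi subgroup of type $A_2$. Thus $\dim Xe=r^3(1+r+r^2+r^3)$.

The module $He$ has basis $T_w$ for the permutations $w=3214,\ 4213,\ 4312,\ 4321$. Its composition factors are the $\chi_D$ for their left descent sets, namely $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, $\{1,2,3\}$. The last corresponds to the Steinberg representation, of dimension $r^6$.

If $X$ were flat, Lemma 3.2 and Weyl's formula would give
$$r^3+r^4+r^5\le 2\cdot\frac{r^3(r+1)(2r+1)}6+\frac{r^2(r+1)^2(2r+1)}{12}.$$
But the left side minus the right side equals $r^2(r-1)^2(2r-1)/12>0$.

**Types $B_2$ and $G_2$, including twisted groups.** The building of $L$ is a generalised $m$-gon with $m=2h\in\{4,6\}$. Its valencies are $q_1+1$ and $q_2+1$, where $q_1,q_2\geq2$ are powers of $p$. Let $n$ be its number of edges.

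Put $\varepsilon_j=1+T_j$, an idempotent. Then $Y=X\varepsilon_1\oplus X\varepsilon_2$ is the space of functions on the vertices, and
$$\alpha(y_1,y_2)=(y_2\varepsilon_1,\ y_1\varepsilon_2)$$
is the adjacency operator. The pair $(Y,\alpha)$ is obtained by applying $X\otimes_H-$ to $E=H\varepsilon_1\oplus H\varepsilon_2=Y^B$ with the same operator.

The space $E$ has a basis $u_j,u_j'$ for $0\le j<m$. Here $u_j$ is the sum of the vertices at distance $j$ from one end of the base edge and $j+1$ from the other, and $u_j'$ is defined symmetrically. In characteristic $p$,
$$\alpha u_0=u_0'+u_1,\qquad \alpha u_j=u_{j+1}\ \ (1\le j\le m-2),\qquad \alpha u_{m-1}=0,$$
and symmetrically for the $u'_j$. So $\alpha$ is not nilpotent, and $\ker\alpha\subset\mathrm{im}\,\alpha^{m-2}$ on $E$.

If $X$ is flat, this inclusion also holds on $Y$. Every nilpotent Jordan block of $\alpha$ on $Y$ then has size at least $m-1$. Hence
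$$(m-1)\dim\ker(\alpha|_Y)<\dim Y=\frac{n(q_1+q_2+2)}{(q_1+1)(q_2+1)}.\tag{3.1}$$

On the other hand, $\dim\ker(\alpha|_Y)$ is at least the nullity of the adjacency matrix over $\mathbb Q$. The rational kernel contains the eigenspaces in $\mathbb Q[L/B]$ of the two Hecke characters $(T_1,T_2)\mapsto(q_1,-1)$ and $(T_1,T_2)\mapsto(-1,q_2)$.

Put $q_w=|BwB/B|$. The idempotent of a rational Hecke character $\eta$ is $\sum_w\eta(T_w)q_w^{-1}T_w$ divided by $\sum_w\eta(T_w)^2q_w^{-1}$. Taking its trace gives the usual multiplicity formula: the $\eta$-eigenspace has dimension $n/\sum_w\eta(T_w)^2q_w^{-1}$.

For our two characters the denominators are $W(q_1,q_2^{-1})$ and $W(q_1^{-1},q_2)$, where $W(x,y)=(1+x)(1+y)\sum_{j=0}^{h-1}(xy)^j$. Therefore
$$\dim\ker(\alpha|_Y)\ \ge\ \frac{n}{(q_1+1)(q_2+1)}\cdot\frac{q_1^h+q_2^h}{\sum_{j=0}^{h-1}q_1^jq_2^{h-1-j}}\ \ge\ \frac{n}{(q_1+1)(q_2+1)}\cdot\frac{q_1+q_2}h.$$
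The second inequality follows from $q_1^jq_2^{h-j}+q_1^{h-j}q_2^j\le q_1^h+q_2^h$. Since $(m-1)/h\ge3/2$ and $q_1+q_2\ge4$, this contradicts (3.1). ∎

### 3.3 Proof of Proposition 3.1(2) and (3)

**The projective cases.** Projectivity for $\mathrm{SL}_2(p)$ is known [GK, Lemma 2.2]; for $\mathrm{GL}_2(p)$ see [OS1, §2]. It passes to $\mathrm{PSL}_2(p)$ by Lemma 2.1(c), applied to $B^+\subset\pm B^+$. For $\mathrm{PSU}_3(2)$ and $\mathrm{SL}_3(2)$ we have $T=1$, so part (1) applies.

**A necessary condition.** Suppose $X=X(L,B^+)$ is flat. Let $\theta$ be a character of $T$, with idempotent $\varepsilon_\theta\in k[T]\subset H$. Then $\dim X\varepsilon_\theta=[L:B]$. The module $H\varepsilon_\theta$ has basis $T_{\dot w}\varepsilon_\theta$ for $w\in W_J$, and $T$ acts on these vectors by the characters $w\theta$. Lemma 3.2 gives
$$[L:B]=\sum_{w\in W_J}\dim V_w,\tag{3.2}$$
where each $V_w$ is irreducible and $T$ acts on $V_w^{B^+}$ by $w\theta$.

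We contradict (3.2) in each remaining case. Except for $\mathrm{SU}_3(2)$, the chosen $\theta$ is trivial on the centre, so the argument covers all central quotients.

**$\mathrm{SL}_2(r)$ with $r=p^f$, $f\ge2$.** Take $\theta$ of weight $2$. Then (3.2) reads $r+1=\dim V(2)+\dim V(r-3)$. The two terms are at most $3$ and $r-2$. If $p=2$, the first is $2$. If $p$ is odd, the second is $(p-2)p^{f-1}<r-2$.

**$\mathrm{SU}_3(r)$.** Here $T\cong\mathbb F_{r^2}^\times$. The weight $(\lambda_1,\lambda_2)$ restricts to $t\mapsto t^{\lambda_1+r\lambda_2}$, and the reflection acts by $t\mapsto t^{-r}$. A nontrivial character of $T$ comes from a unique restricted weight.

For $r\ge3$, take $\theta$ of weight $(1,1)$. Its conjugate has weight $(r-2,r-2)$. Then (3.2) gives $r^3+1\le8+(r-1)^3$, which is false.

For $L=\mathrm{SU}_3(2)$, take the weight $(1,0)$. The resulting character is its own conjugate, and (3.2) gives $9=3+3$.

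**$\mathrm{SL}_3(p)$ with $p$ odd.** Recall that a $p$-restricted Weyl module of $\mathrm{SL}_3$ is reducible exactly when $\lambda_1,\lambda_2\le p-2$ and $\lambda_1+\lambda_2\ge p-1$ [H, Prop. 4.9]. Take $\theta$ of weight $(1,1)$. Its conjugates are the six roots.

For $p\ge5$, the highest weights of the $V_w$ must be
$$(1,1),\quad (p-2,p-2),\quad (2,p-2),\quad (p-2,2),\quad (1,p-3),\quad (p-3,1).$$
Their Weyl dimensions sum to
$$8+(p-1)^3+3(p-1)(p+2)+2p(p-2)=p^3+2p^2+2p+1=[L:B].$$
The Weyl module of weight $(p-2,p-2)$ is reducible, so (3.2) fails.

For $p=3$, two of the $V_w$ equal $V(1,1)$, which has dimension $7$. The other four have highest weights among $(1,0),(0,1),(1,2),(2,1)$, so each has dimension $3$ or $15$. But $[L:B]-14=38$ is not divisible by $3$. ∎

## 4. Proof of Theorem B

Tor commutes with extension of the coefficient field, so we take $k=\mathbb F_p$. Let $\Delta$ be the exceptional building.

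By Proposition 3.1(1), $C_\bullet$ is a projective resolution of $X$. Hence $\mathrm{Tor}^H_*(X,\chi)$ is the homology of $\Delta$ with coefficients $A_\sigma=X_\sigma\otimes_{H_J}\chi$, where $\sigma=gP_J$.

Call the vertices of type $0$, that is, the cosets of $P_{\{s_1,s_2\}}$, *points*. Let $\Pi_\sigma$ be the set of points $x$ such that $\sigma\cup\{x\}$ is a simplex. For $j=1,2$, imposing $T_j=0$ identifies the chambers on each $s_j$-panel. Imposing $T_0=-1$ kills the sum of the chambers on each $s_0$-panel. This gives the following description.

* If $\sigma$ contains a point $x$, then $A_\sigma$ is one-dimensional, with basis $[x]$.
* If $e$ is an edge containing no point, then $|\Pi_e|=p+1$ and $A_e=k[\Pi_e]/(\text{sum})$. We call $\Pi_e$ a *line*.
* If $y$ is a vertex of type $1$ or $2$, then $\Pi_y\cong\mathbb P^2(\mathbb F_p)$, with lines $\Pi_e$ for the edges $e\ni y$ containing no point. We have $A_y=k[\Pi_y]/(\text{sums over lines})$.

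All transition maps send $[x]$ to $[x]$. We construct a $1$-cycle that is not a boundary.

### Step 1. Local structure

Fix a point $x$. Its link $\mathrm{Lk}(x)$ is the incidence graph of $\mathbb P^2(\mathbb F_p)$. For a simplex $\sigma$ of the link, let $\bar A_\sigma$ be the quotient of $A_\sigma$ by the span of $[x]$.

For a vertex $y$ of the link, write $\Pi_y=\mathbb P(V)$ and $x=\langle\xi\rangle$. By Lemma 3.3, $A_y=\mathrm{Sym}^{p-1}V$. For an edge $e\ni y$ of the link, write $\Pi_e=\mathbb P(V_e)$. The map $A_e\to A_y$ has image $\mathrm{Sym}^{p-1}V_e$, of dimension $p$, so it is injective. Put
$$D_y=\xi^{p-2}V/k\xi^{p-1}\subset\bar A_y,\qquad D_e=\xi^{p-2}V_e/k\xi^{p-1}\subset\bar A_e.$$
Then $\dim D_y=2$, and the $D_e$ for $e\ni y$ are its $p+1$ one-dimensional subspaces. Every collineation of $\mathbb P^2(\mathbb F_p)$ is projective linear, so these constructions are equivariant under the stabiliser of $x$.

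The space $D_e$ does not depend on which endpoint of $e$ is used. Indeed, the pro-$p$ Iwahori subgroup of the chamber $e\cup\{x\}$ is transitive on $\Pi_e\setminus\{x\}$, so it acts on this set through a cyclic group of order $p$. Thus $\bar A_e$ is a quotient of the regular representation of that cyclic group, and is uniserial. The stable one-dimensional subspace $D_e$ must be its socle.

### Step 2. A cycle on the link

*There are elements $z_e\in D_e$, indexed by the edges of $\mathrm{Lk}(x)$ and nonzero for at least two edges, such that*
$$\sum_{e\ni y}z_e=0\ \text{ in }D_y\quad\text{for every vertex }y\text{ of }\mathrm{Lk}(x).\tag{4.1}$$

If $p=2$, let $z_e$ be the nonzero element of $D_e$. The three nonzero vectors of $\mathbb F_2^2$ sum to zero, which gives (4.1).

Let $p$ be odd. Let $R$ be the pro-$p$ Iwahori subgroup of a chamber $e'\cup\{x\}$. It is transitive on the set $O$ of the $p^3$ edges of the link opposite to $e'$. The stabiliser in $R$ of an edge $e\in O$ is pro-$p$, so it acts trivially on $D_e$. Hence there is an $R$-invariant family of nonzero $z_e\in D_e$ for $e\in O$. Put $z_e=0$ for $e\notin O$.

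A vertex $y$ lies on either $0$ or $p$ edges of $O$. In the second case its stabiliser $R_y$ permutes these $p$ edges transitively. The group $R_y$ acts on $D_y$ through a $p$-subgroup $\langle u\rangle$ of $\mathrm{GL}_2(\mathbb F_p)$. The $p$ vectors $z_e$ span distinct subspaces, so they form a $\langle u\rangle$-orbit of size $p$. Their sum is
$$(1+u+\dots+u^{p-1})z_e=(u-1)^{p-1}z_e=0,$$
because $(u-1)^2=0$ and $p\geq3$. This proves (4.1).

### Step 3. A cycle on the building

Orient the edges of the link from type $1$ to type $2$, and lift each $z_e$ to $A_e$. By (4.1), the boundary of the resulting chain is a multiple of $[x]$ at each vertex $y$. Add suitable multiples of $[x]$ on the edges $\{x,y\}$. We obtain a $1$-chain $\zeta_x$ on the closed star of $x$ whose boundary is $\mu_x[x]$, placed at the vertex $x$, for some $\mu_x\in k$.

Let $e_0$ be the $s_0$-panel of the base chamber, and let $y_0\in e_0$. Construct $\zeta_x$ for every $x\in\Pi_{e_0}$.

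Choose scalars $b_x$, not all zero, such that $b_x\mu_x$ is independent of $x\in\Pi_{e_0}$. If some $\mu_x$ vanishes, take $b$ supported at that $x$. Otherwise take $b_x=\mu_x^{-1}$. Let $\eta_x$ be the chain with value $[x]$ on the edge from $x$ to $y_0$, and put
$$\zeta=\sum_{x\in\Pi_{e_0}}b_x(\zeta_x+\mu_x\eta_x).$$
Its boundary is a multiple of $\sum_{x\in\Pi_{e_0}}[x]\in A_{y_0}$, which is zero. So $\zeta$ is a cycle.

### Step 4. The cycle is not a boundary

Let $\mathcal C$ be the set of chambers whose point lies in $\Pi_{e_0}$. The cycle $\zeta$ is supported on faces of chambers in $\mathcal C$.

Put $W_0=\langle s_1,s_2\rangle$. Then $c\in\mathcal C$ if and only if $\delta(c)\in W_0\cup s_0W_0$. This subset of $W_{\rm aff}$ is the Bruhat interval below $s_0s_1s_2s_1$, so it is closed under going down in the Bruhat order.

Suppose $\zeta=\partial\beta$ for a finitely supported $2$-chain $\beta$. We claim that $\beta$ is supported on $\mathcal C$. If not, choose $c\notin\mathcal C$ of maximal length with $\beta_c\ne0$. By (F3), the other chambers on $\pi(c)$ are longer and lie outside $\mathcal C$. So they are not in the support of $\beta$, and $\zeta$ vanishes on $\pi(c)$. But $A_c\to A_{\pi(c)}$ is injective, so $\partial\beta$ is nonzero on $\pi(c)$. This contradiction proves the claim.

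Choose $x$ with $b_x\ne0$, and an edge $e\ne e_0$ of $\mathrm{Lk}(x)$ with $z_e\neq0$. Then $\Pi_e\cap\Pi_{e_0}=\{x\}$. Indeed, two adjacent chambers form a rhombus in an apartment. If $x'\neq x$ lay on both lines, the midpoint of the geodesic $[x,x']$ would be the midpoint of both $e$ and $e_0$.

Thus $e\cup\{x\}$ is the only chamber of $\mathcal C$ containing $e$, and $(\partial\beta)_e$ is a multiple of $[x]$. But the image of $\zeta_e$ in $\bar A_e$ is $b_xz_e\ne0$. This contradiction proves Theorem B. ∎

**Remark 4.1 (the error in [OS1]).** We use the notation of that paper. At the end of its §7.1 it is asserted that $\partial_1$ maps $\mathrm{ind}_{\mathscr PZ}^{\tilde{\mathrm G}}\mathrm C^{\mathrm N}$ into $\mathrm{ind}_{\mathrm KZ}^{\tilde{\mathrm G}}\mathrm C$. This would make $\partial_1$ induced from a map of modules over one finite Hecke algebra, and the splitting in §7.2 rests on it.

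However, on the edge $\{\sigma_0,\omega\sigma_0\}$ the space $\mathrm C^{\mathrm N}$ consists of functions supported on $\mathrm K$. The copy of $\mathrm C$ at the endpoint $\omega\sigma_0$ consists of functions supported on $\mathrm K\omega^{-1}$. So the inclusion fails.

Passing to $\mathrm{GL}_3(F)/\varpi^{\mathbb Z}$ does not restore flatness. By Lemma 2.1(b), its Iwahori module has the same flat dimension as $X_S$, which is not flat by Theorem B.

## 5. Proof of Theorem A

By (F1) and Lemma 2.1(c),
$$\mathrm{fd}(G,I)\le\mathrm{fd}(G,I^+).\tag{5.1}$$

**The conditions are necessary for finiteness.** Suppose $\mathrm{fd}(G,I)<\infty$, and let $\Delta_i$ be a factor that is not a tree. By Propositions 2.3 and 3.1(1), the diagram of $S_i$ is simply laced, each of its edges has type $A_2(p)$, and it has no subdiagram of type $A_3$.

A connected graph with no induced path on three vertices is complete. The only complete affine diagram with at least three nodes is $\tilde A_2$. So $\Delta_i$ is exceptional, and (D) holds.

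If $\mathrm{fd}(G,I^+)<\infty$, then (D) holds by (5.1). The rest of (D⁺) follows from Proposition 2.3 and Proposition 3.1(2) and (3).

**Upper bound.** Assume (D) if $U=I$, and (D⁺) if $U=I^+$. By Proposition 3.1, $X_J$ is projective for every nonempty $J\subsetneq S_i$. Also $X_\emptyset=H_\emptyset$. Proposition 2.3 gives $\mathrm{pd}(G,U)\le a$.

**Lower bound.** At level $I$ we have $X_S=\bigotimes_iX_{S_i}$ and $H_S=\bigotimes_iH_{S_i}$. Put $M_i=\chi$ for the exceptional factors and $M_i=H_{S_i}$ for the others. By Theorem B and the Künneth formula,
$$\mathrm{Tor}_a^{H_S}\Big(X_S,\ \bigotimes_i M_i\Big)\ne0.$$
Lemma 2.1(a) and (5.1) give $\mathrm{fd}(G,U)\ge a$ at both levels. Since $\mathrm{fd}\le\mathrm{pd}$, the theorem follows. ∎

## 6. Proof of Theorem C

We need the classical fact, going back to von Staudt's construction of addition, that $\mathbb P^2(\mathbb F_p)$ does not lift to $\mathbb Z/p^2$.

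**Lemma 6.1.** *One cannot lift all points and lines of $\mathbb P^2(\mathbb F_p)$ to points and lines of $\mathbb P^2(\mathbb Z/p^2)$ while preserving incidence.*

*Proof.* Over $\mathbb Z/p^2$, two points with distinct reductions lie on a unique line, and dually. Suppose a lift exists. After a change of coordinates, the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$ lift to the points with the same coordinates.

Use affine coordinates $(x,y)=(x:y:1)$. The line at infinity and the lines $y=0$, $y=1$, $x=y$ then lift to the lines with the same equations. Hence $(1:1:0)$ lifts to $(1:1:0)$.

Suppose the point $(n,0)$ modulo $p$ lifts to $(n,0)$. Joining it to $(1:1:0)$ and intersecting with $y=1$ shows the same for $(n+1,1)$. Joining that point to $(0:1:0)$ and intersecting with $y=0$ shows the same for $(n+1,0)$. By induction, the origin lifts to both $(0,0)$ and $(p,0)$, a contradiction. ∎

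**Proposition 6.2.** *For $G=\mathrm{SL}_3(\mathbb Q_p)$ we have $X(G,I)\otimes_{H(G,I)}\chi=0$.*

*Proof.* We may take $k=\mathbb F_p$, and we keep the notation of §4. A linear form on $X\otimes_H\chi$ is the same as a function $f$ on the points whose sum over every line $\Pi_e$ is zero. Suppose $f(x)\ne0$ for some point $x$. We construct a lift forbidden by Lemma 6.1.

*A line in each plane through $x$.* Let $y$ be a vertex of $\mathrm{Lk}(x)$, with $\Pi_y=\mathbb P(V)$ and $x=\langle\xi\rangle$. The function $f$ defines a linear form on $A_y=\mathrm{Sym}^{p-1}V$. The form $v\mapsto f(\xi^{p-2}v)$ is nonzero at $\xi$. Its kernel is therefore a line $m_y\subset\Pi_y$ that does not contain $x$.

*Compatibility.* Let $e=\{y,y'\}$ be an edge of the link. We claim that $m_y$ and $m_{y'}$ meet $\Pi_e$ in the same point.

Choose $u$ in the pro-$p$ Iwahori subgroup of $e\cup\{x\}$ acting nontrivially on $\Pi_e$. For $x'\in\Pi_e\setminus\{x\}$, choose $v\in V$ such that $u^tx'=\langle v+t\xi\rangle$ for all $t\in\mathbb F_p$. Then
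$$f(u^tx')=f\big((v+t\xi)^{p-1}\big)=f(x)\,t^{p-1}-f(\xi^{p-2}v)\,t^{p-2}+(\text{lower terms}).$$
So $x'\in m_y$ if and only if the unique polynomial of degree less than $p$ representing $t\mapsto f(u^tx')$ has no term in $t^{p-2}$. This condition does not involve $y$, which proves the claim.

*Translation into lattices.* The points are the lattices in $\mathbb Q_p^3$ of covolume one. Let $x=\Lambda$. The vertices of the link correspond to the points $P$ and the lines $Q$ of $\mathbb P(\Lambda/p\Lambda)$.

Let $\Lambda_P\subset\Lambda$ be the preimage of $P$. The plane $\Pi_P$ consists of the sublattices of index $p$ in $p^{-1}\Lambda_P$. A line of $\Pi_P$ consists of those sublattices that contain a given vector of $p^{-1}\Lambda_P\setminus\Lambda_P$. Since $\Lambda\notin m_P$, there is a vector $v_P\in\Lambda$, reducing to a generator of $P$, such that
$$p^{-1}v_P\in\Lambda'\quad\text{for all }\Lambda'\in m_P.$$

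The same argument applies to the dual lattices. For each $Q$ it gives $\phi_Q\in\Lambda^*$, reducing to a nonzero equation of $Q$, such that
$$p^{-1}\phi_Q\in(\Lambda')^*\quad\text{for all }\Lambda'\in m_Q.$$

If $P\in Q$, compatibility provides a lattice $\Lambda'\in m_P\cap m_Q$. Hence $\phi_Q(v_P)\in p^2\mathbb Z_p$. Modulo $p^2$, the $v_P$ and $\phi_Q$ therefore form an incidence-preserving lift of $\mathbb P^2(\mathbb F_p)$. This contradicts Lemma 6.1. ∎

*Proof of Theorem C.* First take $U=I$. Choose a component of the root system that is not of type $C_n$. Let $\tilde G_i$ be the corresponding simply connected group, $K$ its group of $\mathbb Z_p$-points, $\theta$ the highest root, and $s_0\in S_i$ the affine node.

Let $\chi$ be the character of $H_S$ with $\chi(T_{s_0})=-1$ and $\chi(T_s)=0$ for $s\ne s_0$. A linear form on $X_{S_i}\otimes_{H_{S_i}}\chi$ is a function $f$ on $\tilde G_i/K$ that sums to zero on every translate of the *standard line*. The standard line has $p+1$ elements. It is the orbit of the base point under the subgroup
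$$\mathrm{SL}_2(\mathbb Q_p)\cap\begin{pmatrix}\mathbb Z_p&p^{-1}\mathbb Z_p\\ p\mathbb Z_p&\mathbb Z_p\end{pmatrix}$$
of the $\mathrm{SL}_2$ attached to $\theta$.

Outside type $C_n$, the long roots contain a subsystem of type $A_2$. The Weyl group is transitive on long roots, so we may choose this subsystem to contain $\theta$. It gives a homomorphism $\iota:\mathrm{SL}_3(\mathbb Q_p)\to\tilde G_i$, defined over $\mathbb Z_p$, that matches the highest-root $\mathrm{SL}_2$ subgroups. Hence $\iota$ maps the standard line of $\mathrm{SL}_3$ bijectively onto that of $\tilde G_i$.

For each $g\in\tilde G_i$, the function $h\mapsto f(g\iota(h)K)$ on $\mathrm{SL}_3(\mathbb Q_p)/\mathrm{SL}_3(\mathbb Z_p)$ thus sums to zero on all lines. It vanishes by Proposition 6.2, so $f(gK)=0$. Hence $X_{S_i}\otimes_{H_{S_i}}\chi=0$, and therefore $X_S\otimes_{H_S}\chi=0$.

Write $X,H$ for the objects attached to $(G,I)$. The module $H\otimes_{H_S}\chi$ is cyclic, and it is nonzero by freeness. So it has a simple quotient $M$. The space $X\otimes_HM$ is a quotient of $X\otimes_{H_S}\chi$, which is zero by Lemma 2.1(a).

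By (F1), $H(G,I)$ and $X(G,I)$ are cut out of their pro-$p$ versions by a central idempotent. So the same $M$ works at level $I^+$.

At either level, if $H$ were a direct summand of $X$, then $M=H\otimes_HM$ would be a summand of $X\otimes_HM=0$. So (sur) fails. Finally, for every smooth $\pi$,
$$\mathrm{Hom}_H(M,\pi^U)=\mathrm{Hom}_G(X\otimes_HM,\pi)=0.\qquad∎$$
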